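\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, microtype}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\epsilon}

\title[Multiplicities of sums of proper divisors]{On the multiplicities of values of the sum-of-proper-divisors function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $s(n)=\sigma(n)-n$ for the sum of the proper divisors of $n$. In 1999, work of Ford and Konyagin settled two conjectures of Sierpi\'nski by showing that every $k\ge 2$ is the number of preimages of some integer under $\sigma$, and also under Euler's function. We solve the corresponding problem for $s$: For every $k\ge 1$, there are infinitely many even numbers $N$ for which the equation
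\[
s(n)=N
\]
has exactly $k$ solutions. (The case $k=0$ is a theorem of Erd\H os.) Such numbers $N$ occur in every residue class that contains an even number.
\end{abstract}

\maketitle

\section{Introduction.}

For a positive integer $n$, put $s(n)=\sigma(n)-n$. How many times does $s$ take a given value $N$? For odd $N$ this is tied to Goldbach's problem. Since $s(pp')=p+p'+1$ for distinct primes $p$ and $p'$, one expects $\#s^{-1}(N)\to\infty$ along the odd numbers. Even numbers behave quite differently. Erd\H os \cite{erd73} showed that a positive proportion of them have no preimage, while Luca and Pomerance \cite{lp15} showed that a positive proportion have at least one.

Much of the interest in the fibers of $s$ comes from a conjecture of Erd\H os, Granville, Pomerance and Spiro \cite{egps90}.

\begin{conjecture}\label{egps}
The preimage under $s$ of any set of asymptotic density zero has asymptotic density zero.
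\end{conjecture}

Troupe's theorem \cite{tro15} on the normal order of $\omega(s(n))$ is one of the known special cases. It is observed in \cite{egps90} that the conjecture would follow if, for each $\theta$, the number of solutions $n\le\theta N$ of $s(n)=N$ were bounded independently of $N$. Pollack, Pomerance and Thompson \cite{ppt18} proved that there is no such bound: infinitely many even $N$ have at least $\exp(c\log N/\log\log N)$ preimages. Their argument gives only lower bounds, and so it leaves open the question of which fiber sizes occur. For $\sigma$ and for Euler's function $\varphi$, that question was the subject of two conjectures of Sierpi\'nski, proved by Ford and Konyagin \cite{fk99} and by Ford \cite{for99}, respectively:

\begin{theorem}
For each $k\ge1$ there is an $N$ with $\#\sigma^{-1}(N)=k$, and for each $k\ge 2$ there is an $N$ with $\#\varphi^{-1}(N)=k$.
\end{theorem}

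Both proofs depend on multiplicativity, which $s$ lacks. Numbers with exactly $k$ preimages under $s$ have been tabulated for several thousand values of $k$ \cite{oeis}. To our knowledge, it has not been shown that they exist for all $k$, or that any specified $k\ge2$ occurs infinitely often. We prove both statements. (We do not prove Conjecture \ref{egps}, which remains open.)

\begin{theorem}\label{main}
For every $k\ge1$ there are infinitely many even numbers $N$ with $\#s^{-1}(N)=k$. More precisely, there is a constant $K=K(k)$ such that any fixed residue class containing an even number contains $\gg x/(\log x)^K$ such numbers $N\le x$, for all large $x$.
\end{theorem}

We obtain this from a result that describes the whole fiber.

\begin{theorem}\label{fiber}
For every $k\ge1$ there is a constant $K$ with the following property. Fix an even number $m_0\ge2$, coprime positive integers $b$ and $q$, and a number $Y\ge1$. For all large $x$, there are $\gg x/(\log x)^K$ even numbers $N\le x$ such that
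\[
s^{-1}(N)=\{m_0p_1P_1,\ldots,m_0p_kP_k\},
\]
where the $p_i$ and $P_i$ are $2k$ distinct primes that exceed $Y$, do not divide $m_0$, and satisfy $p_i\equiv1$ and $P_i\equiv b\pmod q$. The implied constant may depend on $k,m_0,b,q$ and $Y$.
\end{theorem}

To deduce Theorem \ref{main} for the class $r \bmod q$, we may pass to a subclass and assume that $r$ and $q$ are both even. Let $g=\gcd(r,q)$, take a prime $\ell\equiv-1\pmod q$, and set $m_0=g\ell$. Then $m_0$ is even and $q\mid\sigma(m_0)$. Choose $b$ coprime to $q$ with $b\equiv r/g\pmod{q/g}$. Each $N$ supplied by Theorem \ref{fiber} then satisfies $N\equiv-m_0p_1P_1\equiv gb\equiv r\pmod q$.

\bigskip

\noindent\textbf{Remark.} The plan of the proof is easiest to see when $m_0=2$. As in \cite{ppt18}, we start from the identity
\[
s(2pP)+6=(p+3)(P+3),
\]
valid for distinct odd primes $p,P$. Suppose that $N+6=B\tau\xi$, where $B$ is the product of a finite set $\cA$ of integers. Each $A\in\cA$ for which $A\tau-3$ and $(B/A)\xi-3$ are distinct odd primes gives a preimage of $N$. The Maynard--Tao sieve makes many of the numbers $(B/A)\xi-3$ prime, but it cannot say which ones, or exactly how many. The main new point is that $\tau$ may be chosen \emph{afterwards}, without disturbing those primes. A second use of the Maynard--Tao sieve, together with Ramsey's theorem, produces a set $\cA$ for which some choice of $\tau$ always keeps exactly $k$ of them (\S4).

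All other preimages must then be excluded, for $N$ in a set of density zero. This is done in \S3 by a sieve bound whose constant is independent of $\cA$ and $\tau$. That bound builds on three earlier ideas. The first is Erd\H os's observation \cite{erd73} that the multiples of a very abundant number have few preimages on average. The second is to split off the largest prime factor of $n$, as in \cite{pol14} and \cite{tro15}. The third is to control small primes by using that they usually divide $\sigma(n)$, as in \cite{lp15}.

\bigskip

\noindent\textbf{Notation.} We reserve $p$, $P$ and $\ell$ for primes, except when they are the variables of the polynomial $F$ in \S4. We write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$, and $\omega(n)$ for the number of distinct prime factors. We abbreviate $\log\log x$ to $\log_2x$. A subscripted implied constant, as in $\ll_K$, depends on the subscripts only. Other implied constants may depend on all of the fixed data unless we say otherwise. The variables $x$ and $X$ are always sufficiently large in terms of all of the fixed data.

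\section{Preliminaries.}

By a \emph{linear form} we mean a polynomial $at+b$ with integer coefficients and $a>0$. Let $\cL=\{L_1,\ldots,L_K\}$ be a set of distinct linear forms $L_i(t)=a_it+b_i$, and let $\nu(\ell)$ be the number of roots of $L_1\cdots L_K$ modulo $\ell$. The set $\cL$ is \emph{admissible} if $\nu(\ell)<\ell$ for every $\ell$. In that case no two of the forms are proportional, and the product
\[
\fS(\cL)=\prod_\ell\Big(1-\frac{\nu(\ell)}{\ell}\Big)\Big(1-\frac1\ell\Big)^{-K}
\]
converges to a positive number. For $0<\rho<1$ and a positive integer $X$, put
\[
\cR(X)=\{w\in\mathbb{Z} : X\le w<2X,\ \text{no } L_i(w)\text{ has a prime factor less than }X^\rho\}.
\]

We need the upper bound sieve in the following form \cite[Theorem 2.2]{hr74}.

\begin{prop}\label{sieve}
Let $\kappa\ge1$ and $J\ge z\ge2$. From the integers in an interval of length $J$, remove $\kappa(\ell)\le\min\{\kappa,\ell-1\}$ residue classes modulo $\ell$ for each prime $\ell\le z$. The number of integers that remain is
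\[
\ll_\kappa J\prod_{\ell\le z}\Big(1-\frac{\kappa(\ell)}{\ell}\Big).
\]
\end{prop}

\subsection{The exceptional set.}\label{exceptional}

Fix an admissible set $\cL$ and a further linear form $N(t)=Mt+N_0$ that is not proportional to any $L_i$. Thus
\begin{equation}\label{ei}
ML_i(t)=a_iN(t)+e_i,\qquad\text{where } e_i:=b_iM-a_iN_0\ne0.
\end{equation}
Fix $y_0\ge2K+2$ at least as large as every prime factor of
\[
M\prod_i a_ie_i\prod_{i<j}(a_ib_j-a_jb_i),
\]
and set $Q=\prod_{\ell\le y_0}\ell$ and $D=MQ$. For a positive integer $m$, define
\[
\Delta(m)=s(m)\prod_{i=1}^K\big(a_i\sigma(m)+e_i\big),
\]
and for a nonzero integer $h$, define
\[
f(h)=\prod_{\ell\mid h,\ \ell>y_0}\Big(1-\frac{K+1}{\ell}\Big)^{-1}.
\]
The quantity $f(\Delta(m))$ will measure the loss in an application of Proposition \ref{sieve}. Let $\cE(x)$ consist of those $m\le x$ with $\Delta(m)\ne0$ for which at least one of the following conditions fails:
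\begin{itemize}
\item[A.] $\sigma(m)$ is divisible by $D$ and by every prime $\ell\le(\log_2x)^{1/2}$;
\item[B.] the sum of $1/\ell$ over the primes $\ell\mid\Delta(m)$ with $(\log_2x)^{3K+5}<\ell\le\log x$ is at most $1$.
\end{itemize}

\begin{lemma}\label{small}
We have
\[
\sum_{m\in\cE(x)}\frac1m\ll\frac{\log x}{(\log_2x)^{3K+4}}.
\]
\end{lemma}

\begin{proof}
Let $h\le(\log_2x)^{1/2}$ be a positive integer. By the Siegel--Walfisz theorem and partial summation,
\[
\sum_{\substack{\log x<p\le x\\ p\equiv-1\ (\mathrm{mod}\ h)}}\frac1p=(1+o(1))\frac{\log_2x}{\varphi(h)}\ge\frac12(\log_2x)^{1/2},
\]
uniformly in $h$. If $h\nmid\sigma(m)$, then no prime $p\equiv-1\pmod h$ divides $m$ exactly once. Hence
\[
\sum_{\substack{m\le x\\ h\nmid\sigma(m)}}\frac1m\le\prod_{p\le x}\Big(1-\frac1p\Big)^{-1}\prod_{\substack{p\le x\\ p\equiv-1\ (\mathrm{mod}\ h)}}\Big(1-\frac1p+\frac1{p^2}\Big)\ll\frac{\log x}{\exp(\frac12(\log_2x)^{1/2})}.
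\]
The moduli in condition A, including $D$, are all at most $(\log_2x)^{1/2}$. Summing over them, we see that the $m$ for which A fails make an acceptable contribution.

Now consider condition B, and put $y_1=\exp(\sqrt{\log x})$. The $m\le x$ with $P(m)\le y_1$ have reciprocal sum $O(\sqrt{\log x})$. Those with $P(m)>y_1$ and $P(m)^2\mid m$ have reciprocal sum $O((\log x)/y_1)$. So we may restrict attention to $m=m_1p$ with $p>y_1$ and $p\nmid m_1$. We write $\sum^*$ for a sum over such $m\le x$. For these $m$,
\[
s(m)=s(m_1)p+\sigma(m_1),\qquad a_i\sigma(m)+e_i=a_i\sigma(m_1)(p+1)+e_i.
\]
Take a prime $\ell$ in the range of condition B, so that $\ell\nmid e_1\cdots e_K$. If $\ell\nmid m_1$, then $\ell$ does not divide both $s(m_1)$ and $\sigma(m_1)$. Each of the $K+1$ expressions above then vanishes modulo $\ell$ for at most one class of $p$. By the Brun--Titchmarsh inequality, the primes $p\in(y_1,x]$ in one class modulo $\ell$ have reciprocal sum $O((\log_2x)/\ell)$. Treating the cases $\ell\mid m_1$ and $\ell\nmid m_1$ separately, we find that
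\[
\sideset{}{^*}\sum_{m\,:\,\ell\mid\Delta(m)}\frac1m\ll\frac{\log x}{\ell}+\frac{\log_2x}{\ell}\sum_{m_1\le x}\frac1{m_1}\ll\frac{\log x\log_2x}{\ell}.
\]
Therefore
\[
\sideset{}{^*}\sum_{m\,:\,\text{B fails}}\frac1m\le\sum_{(\log_2x)^{3K+5}<\ell\le\log x}\frac1\ell\sideset{}{^*}\sum_{m\,:\,\ell\mid\Delta(m)}\frac1m\ll\frac{\log x}{(\log_2x)^{3K+4}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{loss}
Let $m\le x$ and $\Delta(m)\ne0$. Then $f(\Delta(m))\ll(\log_2x)^{K+1}$. If also $m\notin\cE(x)$, then $f(\Delta(m))\ll_Kf(m)$.
\end{lemma}

\begin{proof}
We have $|\Delta(m)|\le x^{2K+2}$ and $f(h)\ll_K(|h|/\varphi(|h|))^{K+1}$. The first claim follows from the minimal order of $\varphi$.

Suppose that $m\notin\cE(x)$. If $y_0<\ell\le(\log_2x)^{1/2}$, then condition A gives
\[
\Delta(m)\equiv-me_1\cdots e_K\pmod\ell,
\]
so $\ell\mid\Delta(m)$ only when $\ell\mid m$. These primes contribute at most $f(m)$ to $f(\Delta(m))$. Any other prime $\ell>y_0$ contributes a factor at most $\exp((2K+2)/\ell)$. It therefore suffices to show that the primes $\ell>(\log_2x)^{1/2}$ dividing $\Delta(m)$ have reciprocal sum $O_K(1)$. For $\ell\le(\log_2x)^{3K+5}$ this follows from Mertens' theorem, and in the next range, up to $\log x$, it is condition B. Finally, $\Delta(m)$ has only $O_K(\log x)$ prime factors, which takes care of the primes $\ell>\log x$.
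\end{proof}

\subsection{Primes in tuples of linear forms.}

The following is a special case of Maynard's \cite[Proposition 6.1]{may16}. In the notation of that paper, we take the set of all positive integers and the set of all primes, with $\alpha=B=1$, $\theta=1/3$ and $R=X^{1/9}$. By the Bombieri--Vinogradov theorem, Hypothesis 1 of \cite{may16} holds with absolute implied constants once $X$ is large in terms of $\cL$. In (iii) we have inserted the prime number theorem for progressions and the bound $J_K\gg I_K(\log K)/K$ given in that proposition.

\begin{prop}\label{maynard}
There are absolute constants $K_0$ and $c_0>0$, and numbers $I_K>0$ depending only on $K$, for which the following holds. Fix an admissible set $\cL$ of $K\ge K_0$ forms and a number $\rho\in(0,1/30]$. Put $V=I_K\fS(\cL)X(\frac19\log X)^K$. For large $X$ there are weights $\lambda(w)\ge0$, defined for $X\le w<2X$, such that for each $i$,
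\begin{itemize}
\item[(i)] $\lambda(w)\ll(\log X)^{2K}\prod_{j}4^{\omega(L_j(w))}$,
\item[(ii)] $\sum_w\lambda(w)=(1+o(1))V$,
\item[(iii)] $\sum_{w\,:\,L_i(w)\text{ prime}}\lambda(w)\ge c_0V(\log K)/K$,
\item[(iv)] $\sum_w\lambda(w)\,\#\{\ell<X^\rho:\ell\mid L_i(w)\}\ll\rho^2K^4(\log K)^2V$.
\end{itemize}
The implied constants are absolute.
\end{prop}

The next lemma is implicit in the proof of \cite[Theorem 3.1]{may16}. We give the deduction because we need $c$ to be independent of the forms.

\begin{lemma}\label{tuples}
For each $k\ge1$ there are $K\ge k$, $\rho\in(0,1)$ and $c>0$, depending only on $k$, with the following property. If $\cL$ is an admissible set of $K$ forms and $X$ is large in terms of $\cL$, then
\[
\#\{w\in\cR(X):\text{at least $k$ of the $L_i(w)$ are prime}\}\ge c\,\fS(\cL)\frac{X}{(\log X)^K}.
\]
\end{lemma}

\begin{proof}
Choose $K\ge\max\{k,K_0\}$ with $c_0\log K\ge k+2$. Then choose $\rho$ so small that the sum in (iv) is at most $V/(2K^2)$. By (ii), (iii) and (iv),
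\[
\sum_{X\le w<2X}\lambda(w)\Big(\#\{i:L_i(w)\text{ is prime}\}-k-K\sum_{i=1}^K\#\{\ell<X^\rho:\ell\mid L_i(w)\}\Big)\ge V.
\]
The expression in parentheses is at most $K$, and it can be positive only for the $w$ counted in the lemma. For such $w$ we have $\omega(L_j(w))\le2/\rho$ for every $j$, so $\lambda(w)\ll_k(\log X)^{2K}$ by (i). The number of such $w$ is therefore $\gg_kV/(\log X)^{2K}$.
\end{proof}

\section{An average result for $\#s^{-1}(N)$.}

We keep the notation of \S\ref{exceptional}. Borrowing terminology from \cite{app13}, call a solution $(n,w)$ of $s(n)=N(w)$ \emph{regular} if there are an index $i$ and a positive integer $m$ such that $L_i(w)$ is prime, $n=mL_i(w)$, and
\begin{equation}\label{regular}
s(m)L_i(t)+\sigma(m)=N(t)\quad\text{as polynomials in } t.
\end{equation}
Call every other solution \emph{sporadic}.

\begin{theorem}\label{average}
Given $K$ and $\rho\in(0,1)$, there is a constant $C=C(K,\rho)$ for which the following holds. Let $\cL$ be an admissible set of $K$ forms, and let $N(t)=Mt+N_0$ be a linear form proportional to none of them. Let $d>1$ divide both $M$ and $N_0$. If $X$ is large in terms of $\cL$, $N$ and $\rho$, then the number of sporadic solutions of $s(n)=N(w)$ with $n$ even and $w\in\cR(X)$ is at most
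\[
C\,\frac{d}{s(d)}\,\fS(\cL)\frac{X}{(\log X)^K}.
\]
\end{theorem}

\begin{proof}
Put $x=6MX$ and $\mu=d/s(d)$. Since $n$ determines $w$, it is enough to count the possible $n$. As $n$ is even, $n\le2s(n)=2N(w)\le x$.

Let $y=x^{1/(\log_2x)^2}$. The number of $n\le x$ with $P(n)\le y$ is $\ll x\exp(-\frac12(\log_2x)^2)$, by \cite[Theorem III.5.1]{ten15}. The number with $P(n)>y$ and $P(n)^2\mid n$ is $O(x/y)$. So after discarding $O(x/(\log x)^{K+1})$ values of $n$, we may assume that
\[
n=mP>\frac{x}{(\log x)^{K+1}},\qquad\text{where}\quad \max\{y,P(m)\}<P\le\frac xm .
\]
In particular $P>(x/m)^{1/2}$. We have $N(w)=s(m)P+\sigma(m)$, and so \eqref{ei} gives
\begin{equation}\label{forms}
ML_i(w)=a_is(m)P+\big(a_i\sigma(m)+e_i\big)\qquad(1\le i\le K).
\end{equation}

We claim that $\Delta(m)\ne0$. Certainly $s(m)\ne0$, because $m$ is even. Suppose that $a_i\sigma(m)+e_i=0$. Since $P>M$, equation \eqref{forms} shows that $P\mid L_i(w)$. Moreover
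\[
\frac{L_i(w)}{P}=\frac{a_is(m)}{M}\le a_i\sigma(m)=|e_i|<X^\rho.
\]
As $w\in\cR(X)$, this quotient equals $1$. Thus $L_i(w)=P$, $s(m)=M/a_i$ and $\sigma(m)=-e_i/a_i$. Now \eqref{ei} becomes \eqref{regular}, so the solution is regular. This proves the claim.

Fix $m$, and let $z=(x/m)^{\rho/2}$. Then $z<P$ and $z<X^\rho$. For a prime $\ell\in(y_0,z]$ that does not divide $\Delta(m)$, it follows from \eqref{forms} that $P$ avoids the classes
\begin{equation}\label{classes}
0\qquad\text{and}\qquad-\frac{a_i\sigma(m)+e_i}{a_is(m)}\pmod\ell\qquad(1\le i\le K).
\end{equation}
These $K+1$ classes are distinct, because $\ell$ divides neither $\Delta(m)$ nor
\[
a_je_i-a_ie_j=M(a_jb_i-a_ib_j)\qquad(i\ne j).
\]
By Mertens' theorem,
\begin{equation}\label{product}
\prod_{\substack{y_0<\ell\le z\\ \ell\nmid\Delta(m)}}\Big(1-\frac{K+1}{\ell}\Big)\ll_{K,\rho}\Big(\frac{Q}{\varphi(Q)}\Big)^{K+1}\frac{f(\Delta(m))}{(\log(x/m))^{K+1}}.
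\end{equation}

Suppose first that $m\in\cE(x)$. We use Proposition \ref{sieve}, the first part of Lemma \ref{loss}, and the inequality $x/m>y$. They show that the number of possible $P$ is
\[
\ll\frac{x(\log_2x)^{3K+3}}{m(\log x)^{K+1}}.
\]
By Lemma \ref{small}, the sum of this over $m\in\cE(x)$ is $o(X/(\log X)^K)$.

Now suppose that $m\notin\cE(x)$. Here we must keep track of the dependence of the constants. Restrict $w$ to one class $w_0\bmod Q$, so that $N(w)\equiv N(w_0)\pmod D$. Put
\[
g=\gcd(N(w_0),D),\qquad D_1=D/g.
\]
Condition A gives $D\mid\sigma(n)$, and therefore
\[
mP\equiv-N(w_0)\pmod D.
\]
Since $P$ is coprime to $D$, we have $m=gm_1$ with $\gcd(m_1,D_1)=1$, and $m$ determines the class $P_0$ of $P$ modulo $D_1$. Furthermore $d\mid g$, so $d\mid n$ and $s(n)/n\ge s(d)/d$. It follows that $n\le\mu x$.

Write $P=D_1j+P_0$. Then $j$ lies in an interval of length $\mu x/(mD_1)$, and this length exceeds $z$. For each $\ell\le y_0$ with $\ell\nmid D_1$, the variable $j$ avoids one class modulo $\ell$. All prime factors of $D_1$ are at most $y_0$, so these primes supply the factor $(D_1/\varphi(D_1))(\varphi(Q)/Q)$ in the sieve. For the primes $\ell$ appearing in \eqref{product}, $j$ avoids $K+1$ classes, by \eqref{classes}. Proposition \ref{sieve} and the second part of Lemma \ref{loss} now bound the number of possible $P$ by
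\begin{equation}\label{perm}
\ll_{K,\rho}\frac{\mu x}{\varphi(D_1)}\Big(\frac{Q}{\varphi(Q)}\Big)^{K}\frac{f(m)}{m(\log(x/m))^{K+1}}.
\end{equation}

We sum this over $m$ by Rankin's method. Each $m$ satisfies $x^{1/(2u)}<x/m\le x^{1/u}$ for some $u\in\{1,2,4,\ldots\}$ with $u<(\log_2x)^2$. Fix $u$, and put $Z=x^{1/u}$ and $\eta=1/\log Z$. Note that $Z>y$. We have $P(m)\le Z$ and $m\ge Z^{u-1}$, so $m^\eta\ge e^{u-1}$. Also $f(m)=f(m_1)$. Hence the sum of $f(m)/m$ over these $m$ is at most
\[
e^{1-u}g^{\eta-1}\prod_{\substack{\ell\le Z\\ \ell\nmid D_1}}\Big(1+f(\ell)\sum_{v\ge1}\ell^{v(\eta-1)}\Big).
\]
Here $\eta\le1/4$ and $g^\eta\le e$. For $\ell\le Z$ we have $\ell^\eta\le1+2\eta\log\ell$ and $f(\ell)=1+O_K(1/\ell)$. The factor at $\ell$ is thus at most
\[
\exp\Big(\frac1\ell+O_K\Big(\frac{\eta\log\ell}{\ell}+\frac1{\ell^{3/2}}\Big)\Big),
\]
and the product is $\ll_K(\varphi(D_1)/D_1)\log Z$. Since $gD_1=D$, we obtain
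\[
\sum_m\frac{f(m)}{m(\log(x/m))^{K+1}}\ll_K\frac{\varphi(D_1)}{D(\log x)^K}\sum_u u^Ke^{-u}\ll_K\frac{\varphi(D_1)}{D(\log x)^K}.
\]
Combine this with \eqref{perm}, and recall that $x/D=6X/Q$. The class $w_0$ contributes
\[
\ll_{K,\rho}\frac{\mu}{Q}\Big(\frac{Q}{\varphi(Q)}\Big)^K\frac{X}{(\log X)^K}.
\]

The elements of $\cR(X)$ lie in at most $Q\prod_{\ell\le y_0}(1-\nu(\ell)/\ell)$ classes modulo $Q$. The total contribution of the $m\notin\cE(x)$ is therefore
\[
\ll_{K,\rho}\frac{\mu X}{(\log X)^K}\prod_{\ell\le y_0}\Big(1-\frac{\nu(\ell)}{\ell}\Big)\Big(1-\frac1\ell\Big)^{-K}\ll_K\mu\,\fS(\cL)\frac{X}{(\log X)^K}.
\]
The last step holds because $\nu(\ell)=K\le\ell/2$ for $\ell>y_0$. All of the other contributions were $o(X/(\log X)^K)$, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{fiber}.}

Take $K$, $\rho$ and $c$ from Lemma \ref{tuples}, and take $C=C(K,\rho)$ from Theorem \ref{average}. These four numbers depend only on $k$. Write $s_0=s(m_0)$ and $\sigma_0=\sigma(m_0)$, and define the polynomial
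\begin{equation}\label{F}
F(p,P)=\sigma_0(p+1)(P+1)-m_0pP=(s_0p+\sigma_0)P+\sigma_0(p+1).
\end{equation}
If $p$ and $P$ are distinct primes not dividing $m_0$, then $F(p,P)=s(m_0pP)$. We will use the factorization
\begin{equation}\label{factor}
s_0F(p,P)+m_0\sigma_0=(s_0p+\sigma_0)(s_0P+\sigma_0),
\end{equation}
which also underlies the construction in \cite[\S3]{ppt18}.

We begin by choosing congruence conditions. Let $H_0=qm_0s_0\sigma_0$. Since $\sum1/\ell$ diverges, there is a squarefree number $W$ coprime to $6H_0$ such that $d:=2W$ satisfies
\begin{equation}\label{choice}
C\,\frac{d}{s(d)}\le\frac{c}{2^{K+2}}.
\end{equation}
Fix a prime $\ell_0\nmid6H_0W$, and set $H=H_0W\ell_0$. Note that $d\mid H$.

If $\ell\nmid6H_0$ and $r$ is any integer, the congruence $F(p,P)\equiv r\pmod\ell$ has a solution in nonzero residues. Indeed, since $\ell\ge5$, we can choose $p$ so that none of $p$, $s_0p+\sigma_0$ and $\sigma_0(p+1)-r$ vanishes modulo $\ell$, and then solve for $P$ using \eqref{F}. By the Chinese remainder theorem, there are positive integers $\alpha$ and $\beta$, coprime to $H$, with $\alpha\equiv1$ and $\beta\equiv b\pmod q$, such that
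\begin{equation}\label{congruences}
F(\alpha,\beta)\equiv0\pmod d,\qquad F(\alpha,\beta)\equiv1\pmod{\ell_0}.
\end{equation}
The condition modulo $2$ is automatic, since $m_0$ is even and $\alpha$ is odd.

Let $\cU$ be the set of positive integers $A\equiv1\pmod{s_0H}$. For $A\in\cU$, define
\[
T_A(t)=At+\frac{\sigma_0(A-1)}{s_0}.
\]
These maps satisfy
\begin{equation}\label{dilate}
T_A(t)\equiv t\pmod H,\qquad s_0T_A(t)+\sigma_0=A(s_0t+\sigma_0).
\end{equation}
In particular, if $\ell\nmid H$ and $s_0t+\sigma_0\equiv0\pmod\ell$, then
\begin{equation}\label{fixed}
s_0T_A(t)\equiv-\sigma_0\not\equiv0\pmod\ell\qquad\text{for every }A\in\cU.
\end{equation}

Call a finite set $S\subset\cU$ \emph{adjustable} if there is an integer $t>Y$ with $t\equiv\alpha\pmod H$ for which exactly $k$ of the numbers $T_A(t)$, $A\in S$, are prime.

\begin{lemma}\label{ramsey}
There is a set $\cA\subset\cU$ with $K$ elements, all of whose subsets of size at least $k$ are adjustable.
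\end{lemma}

\begin{proof}
Fix $j\ge k$ and an infinite set $\cB\subset\cU$. We first show that $\cB$ has an adjustable subset of size $j$. As in \cite{bft15}, we use congruences to force some of the values to be composite.

Take distinct elements $A_1,\ldots,A_K,A'_1,\ldots,A'_{j-k}$ of $\cB$. Take distinct primes $\ell_1,\ldots,\ell_{j-k}$ exceeding $H$ and all of these elements, and put $H'=H\ell_1\cdots\ell_{j-k}$. Choose $t_0>0$ with
\[
t_0\equiv\alpha\pmod H,\qquad T_{A'_h}(t_0)\equiv0\pmod{\ell_h}\quad(1\le h\le j-k).
\]
We check that the $K$ forms $w\mapsto T_{A_i}(H'w+t_0)$ make up an admissible set. If $\ell\mid H$, all of their values are congruent to $\alpha$ modulo $\ell$. If $\ell=\ell_h$, then \eqref{dilate} gives
\[
A'_hs_0T_{A_i}(t_0)\equiv\sigma_0(A_i-A'_h)\not\equiv0\pmod{\ell_h}.
\]
If $\ell\nmid H'$, we can choose $w$ so that \eqref{fixed} applies to $t=H'w+t_0$.

By Lemma \ref{tuples}, there are arbitrarily large $t\equiv t_0\pmod{H'}$ for which at least $k$ of the $T_{A_i}(t)$ are prime. For large $t$ in this class, each $T_{A'_h}(t)$ is a proper multiple of $\ell_h$. So $k$ suitable elements $A_i$, together with all of the $A'_h$, form an adjustable set of size $j$.

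By the infinite form of Ramsey's theorem, every infinite subset of $\cU$ has an infinite subset whose $j$-element subsets are either all adjustable or all not adjustable. What we have just proved rules out the second alternative. Apply this successively for $j=k,k+1,\ldots,K$, and let $\cA$ consist of any $K$ elements of the resulting infinite set.
\end{proof}

\subsection{Completion of the proof.}

Fix $\cA$ as in Lemma \ref{ramsey}, and let $B=\prod_{A\in\cA}A$. For $A\in\cA$ we have $B/A\in\cU$, and we put
\[
L_A(w)=T_{B/A}(Hw+\beta).
\]
The set $\cL=\{L_A:A\in\cA\}$ consists of $K$ distinct forms. It is admissible, by \eqref{dilate} for $\ell\mid H$ and by \eqref{fixed} for $\ell\nmid H$.

For each $S\subset\cA$ with $\#S\ge k$, fix an integer $t_S$ showing that $S$ is adjustable. By \eqref{factor} and \eqref{dilate},
\[
s_0F\big(T_A(t_S),L_A(w)\big)+m_0\sigma_0=B(s_0t_S+\sigma_0)\big(s_0(Hw+\beta)+\sigma_0\big).
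\]
The right side does not involve $A$. So there is a single linear form $N_S$ such that
\begin{equation}\label{NS}
N_S(w)=\big(s_0T_A(t_S)+\sigma_0\big)L_A(w)+\sigma_0\big(T_A(t_S)+1\big)\qquad\text{for every }A\in\cA.
\end{equation}
The last term in \eqref{NS} is nonzero, so $N_S$ is not proportional to any $L_A$. Also $N_S(w)\equiv F(\alpha,\beta)\pmod H$ for all $w$. By \eqref{congruences}, both coefficients of $N_S$ are divisible by the even number $d$, and $N_S(w)\equiv1\pmod{\ell_0}$. Theorem \ref{average} therefore applies to each of the finitely many forms $N_S$, with the same $C$ and the same $d$.

Now let $X$ be large. Write $\cR_S(X)$ for the set of $w\in\cR(X)$ such that $L_A(w)$ is prime precisely when $A\in S$. By Lemma \ref{tuples} and the pigeonhole principle, there is a set $S\subset\cA$ with $\#S\ge k$, possibly depending on $X$, for which
\begin{equation}\label{many}
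\#\cR_S(X)\ge\frac{c}{2^K}\,\fS(\cL)\frac{X}{(\log X)^K}.
\end{equation}
We examine the solutions of $s(n)=N_S(w)$ with $w\in\cR_S(X)$.

Suppose that $n=mL_A(w)$ is a regular solution. Then $L_A(w)$ is prime, so $A\in S$. Comparing \eqref{regular} with \eqref{NS} gives
\[
s(m)=s_0T_A(t_S)+\sigma_0,\qquad\sigma(m)=\sigma_0\big(T_A(t_S)+1\big).
\]
Subtracting, we find that $m=m_0T_A(t_S)$. As $T_A(t_S)$ is coprime to $m_0$, the second equation says that $\sigma(T_A(t_S))=T_A(t_S)+1$. Thus $T_A(t_S)$ is prime.

Conversely, if $A\in S$ and $T_A(t_S)$ is prime, then $m_0T_A(t_S)L_A(w)$ is a regular solution. By the choice of $t_S$, there are exactly $k$ such $A$. The $2k$ primes involved are distinct, exceed $Y$, and are coprime to $m_0$. They lie in the required classes modulo $q$ by \eqref{dilate}. So for every $w\in\cR_S(X)$, the regular solutions form a set of the shape described in Theorem \ref{fiber}.

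It remains to remove those $w$ that admit a sporadic solution. By Theorem \ref{average}, \eqref{choice} and \eqref{many}, at most one quarter of the elements of $\cR_S(X)$ admit a sporadic solution with $n$ even.

Odd $n$ are handled much as in \cite{bl04}. If $n$ is odd and $s(n)=N_S(w)$, then $\sigma(n)$ is odd, so $n=j^2$ for some $j>1$. If $j$ is prime, then $j=N_S(w)-1$ is divisible by $\ell_0$, which is impossible for large $X$. If $j$ is composite, then $N_S(w)=s(j^2)\ge j^{3/2}$, so $j\ll X^{2/3}$. Odd solutions therefore occur for only $O(X^{2/3})$ values of $w$.

Hence at least half of the $w\in\cR_S(X)$ admit only regular solutions. Distinct $w$ give distinct even numbers $N_S(w)$. These numbers are at most $C'X$, where $C'$ does not depend on $X$ or $S$. Taking $X=\lfloor x/C'\rfloor$ in \eqref{many} proves Theorem \ref{fiber}. \qed

\section{From the number of preimages to their size.}

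It is shown in \cite{ppt18} that arbitrarily many preimages of $N$ can lie near a prescribed multiple of $N$. The freedom to choose $m_0$ gives an exact version for even numbers. The range of $\theta$ below is the natural one, since an even preimage of $N$ is at most $2N$.

\begin{corollary}
Let $k\ge1$, $0<\theta\le2$ and $\eps>0$. There are infinitely many even numbers $N$ that have exactly $k$ preimages under $s$, all lying between $(1-\eps)\theta N$ and $(1+\eps)\theta N$.
\end{corollary}

\begin{proof}
The series $\sum_{p>2}\log(1+1/p)$ diverges and its terms tend to $0$. The ratios $s(m)/m$, with $m$ even and squarefree, are therefore dense in $[1/2,\infty)$. Choose an even $m_0$ with $|m_0/s(m_0)-\theta|<\eps\theta/2$. For each preimage $n=m_0pP$ in Theorem \ref{fiber}, we have
\[
\frac Nn=\frac{\sigma(m_0)}{m_0}\Big(1+\frac1p\Big)\Big(1+\frac1P\Big)-1=\frac{s(m_0)}{m_0}+O_{m_0}\Big(\frac1Y\Big).
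\]
The result follows on taking $Y$ large.
\end{proof}

\noindent\textbf{Remark.} The proof of Lemma \ref{tuples} allows $K=\exp(O(k))$ in Theorems \ref{main} and \ref{fiber}. The true count should be much larger than $x/(\log x)^K$. The random model used by Pollack and Pomerance \cite{pp16} for the case $k=0$ suggests that, for every $k$, the even numbers with exactly $k$ preimages have positive density. Our construction does not reach this, because all of the preimages it produces are a fixed number times two primes.

\begin{thebibliography}{EGPS90}

\bibitem[APP13]{app13} A.~Anavi, P.~Pollack and C.~Pomerance, \emph{On congruences of the form $\sigma(n)\equiv a\pmod n$}, Int. J. Number Theory \textbf{9} (2013), 115--124.

\bibitem[BFT15]{bft15} W.~D. Banks, T.~Freiberg and C.~L. Turnage-Butterbaugh, \emph{Consecutive primes in tuples}, Acta Arith. \textbf{167} (2015), 261--266.

\bibitem[BL04]{bl04} W.~D. Banks and F.~Luca, \emph{Noncototients and nonaliquots}, arXiv:math/0409231.

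\bibitem[Erd73]{erd73} P.~Erd\H os, \emph{\"Uber die Zahlen der Form $\sigma(n)-n$ und $n-\varphi(n)$}, Elem. Math. \textbf{28} (1973), 83--86.

\bibitem[EGPS90]{egps90} P.~Erd\H os, A.~Granville, C.~Pomerance and C.~Spiro, \emph{On the normal behavior of the iterates of some arithmetic functions}, Analytic number theory (Allerton Park, IL, 1989), Progr. Math., vol.~85, Birkh\"auser, Boston, 1990, pp.~165--204.

\bibitem[For99]{for99} K.~Ford, \emph{The number of solutions of $\varphi(x)=m$}, Ann. of Math. (2) \textbf{150} (1999), 283--311.

\bibitem[FK99]{fk99} K.~Ford and S.~Konyagin, \emph{On two conjectures of Sierpi\'nski concerning the arithmetic functions $\sigma$ and $\varphi$}, Number theory in progress, vol.~2, de Gruyter, Berlin, 1999, pp.~795--803.

\bibitem[HR74]{hr74} H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem[LP15]{lp15} F.~Luca and C.~Pomerance, \emph{The range of the sum-of-proper-divisors function}, Acta Arith. \textbf{168} (2015), 187--199.

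\bibitem[May16]{may16} J.~Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554; arXiv:1405.2593.

\bibitem[OEIS]{oeis} \emph{The On-Line Encyclopedia of Integer Sequences}, sequence A125601.

\bibitem[Pol14]{pol14} P.~Pollack, \emph{Some arithmetic properties of the sum of proper divisors and the sum of prime divisors}, Illinois J. Math. \textbf{58} (2014), 125--147.

\bibitem[PP16]{pp16} P.~Pollack and C.~Pomerance, \emph{Some problems of Erd\H os on the sum-of-divisors function}, Trans. Amer. Math. Soc. Ser. B \textbf{3} (2016), 1--26.

\bibitem[PPT18]{ppt18} P.~Pollack, C.~Pomerance and L.~Thompson, \emph{Divisor-sum fibers}, Mathematika \textbf{64} (2018), 330--342.

\bibitem[Ten15]{ten15} G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Grad. Stud. Math., vol.~163, Amer. Math. Soc., Providence, RI, 2015.

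\bibitem[Tro15]{tro15} L.~Troupe, \emph{On the number of prime factors of values of the sum-of-proper-divisors function}, J. Number Theory \textbf{150} (2015), 120--135.

\end{thebibliography}

\end{document}
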